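\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The exact class of weights for nonlocal regularity]{The exact class of weights for Harnack and H\"older estimates for degenerate nonlocal equations}
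\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights for which weighted equations of fractional $p$-Laplace type satisfy Harnack's inequality with a tail term. For a fixed order $s$ they are exactly the doubling weights. The constant stays bounded as $s\to1$ if and only if the weight is $p$-admissible, and then one constant serves for all $s\in(0,1)$. The same characterizations hold for the interior H\"older estimate, with an exponent proportional to $s$, which is the optimal order. This extends, and provides the converse to, results of Behn, Diening, Ok and Rolfes for Muckenhoupt weights and $s\ge s_0>0$.
\end{abstract}

\maketitle

\section{Introduction}

A large part of nonlocal regularity theory concerns minimizers of the energy
\begin{equation}\label{eq:energy}
 s(1-s)\int_\Rn\int_\Rn\bigg(\frac{|v(x)-v(y)|}{|x-y|^s}\bigg)^p k(x,y)\,dx\,dy,
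\end{equation}
where $0<s<1<p<\infty$. For kernels $k(x,y)\eqsim|x-y|^{-n}$, H\"older estimates and Harnack inequalities can be found in \cite{Kas09,DKP14,DKP16,Coz17}. Our aim is to decide exactly how far $k$ may degenerate through a weight before these estimates fail.

The local model is the equation
\begin{equation}\label{eq:local}
 \operatorname{div}\big(w(x)|\nabla u|^{p-2}\nabla u\big)=0 .
\end{equation}
Fabes, Kenig and Serapioni \cite{FKS82} proved H\"older continuity and Harnack's inequality for $p=2$ and $w$ in the Muckenhoupt class $A_2$. The theory extends to every $p$ and every \emph{$p$-admissible} weight, that is, every doubling weight which supports a $p$-Poincar\'e inequality \cite{HKM06}. For $n\ge 2$ this class is strictly larger than $A_p$. Doubling and the Poincar\'e inequality characterize the \emph{parabolic} Harnack inequality. This is due to Grigor'yan and Saloff-Coste \cite{Gri91,SC92} for $p=2$, and the nonlinear converse was obtained by Elenius and Kinnunen \cite{EK26}. See \cite{Yan26b} for the relation between elliptic Harnack and Poincar\'e inequalities for local $p$-energies.

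Behn, Diening, Ok and Rolfes \cite{BDOR24} introduced a nonlocal counterpart of \eqref{eq:local}, given by \eqref{eq:energy} with
\begin{equation}\label{eq:BDOR}
 k(x,y)\eqsim\frac{w(x)w(y)}{w(B_{x,y})},\qquad B_{x,y}\coloneqq B_{\frac12|x-y|}\Big(\frac{x+y}2\Big).
\end{equation}
For $w\in A_p$ they proved local boundedness, a H\"older estimate and Harnack's inequality, uniformly for $s\in[s_0,1)$ with $s_0>0$. Biswas and Garain \cite{BG26} added right-hand sides, again for $w\in A_p$. For fixed $s$, doubling is known to suffice for Harnack's inequality if $p=2$ \cite{CKW20}, and for H\"older estimates in general \cite{Sch26}. For $p=2$, Cho \cite{Cho24} obtained estimates on doubling spaces carrying a suitable diffusion, which are robust as long as the order stays away from zero. For the fractional Laplacian itself, the Poisson kernel gives a Harnack constant independent of $s\in(0,1)$, see \cite[Lemma A.1]{JSW26}.

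In this paper we show, with no a priori assumption on the weight, that
\begin{align*}
 \text{Harnack's inequality holds for one $s$}&\iff w\text{ is doubling},\\
 \text{it holds uniformly as $s\nearrow1$}&\iff w\text{ is $p$-admissible}.
\end{align*}
As in \cite{BDOR24}, the inequality contains a tail term and is asserted for all kernels within fixed ellipticity bounds. The H\"older estimate is characterized in the same way (Theorems~\ref{thm:uniform} and~\ref{thm:fixed}). No restriction $s\ge s_0$ is needed. The tail carries the factor $s(1-s)$, the H\"older exponent is $\alpha_0s$, and both have optimal order (Proposition~\ref{prop:sharp}). For a doubling weight, the uniform Harnack inequality for the model kernel alone already forces $p$-admissibility. To make the question meaningful for arbitrary weights, we use $w(2B_{x,y})$ in the denominator of \eqref{eq:BDOR}. For doubling weights this gives the same class of kernels; see Remark~\ref{rem:ball}.

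The paper has three parts. Section~\ref{sec:spaces} contains kernel estimates and a fractional Poincar\'e inequality, which is essentially known. Section~\ref{sec:regularity} states the main results and proves the regularity estimates. For $s$ away from zero we follow the De Giorgi method of \cite{DKP14,DKP16,BDOR24}. Its constants blow up as $s\searrow0$, and there we use Lipschitz functions as barriers, in the spirit of \cite{Sil06,Lin16}. Section~\ref{sec:necessity} proves necessity. Its starting point is that concentrated exterior data act as a right-hand side whose size is measured by the tail. This is why an elliptic estimate for a homogeneous equation detects both doubling and the Poincar\'e inequality.

\section{Fractional Sobolev spaces with general weights}\label{sec:spaces}

This section fixes the setting and collects the estimates that do not involve an equation.

\subsection{Weighted energies}

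Throughout, $n\ge1$, $1<p<\infty$, $s\in(0,1)$ and $c_s\coloneqq s(1-s)$. A \emph{weight} is an almost everywhere positive $w\in L^1_{\rm loc}(\Rn)$. We write $d\mu=w\,dx$, $w(U)=\mu(U)$ and $\langle v\rangle_U=\fint_Uv\,d\mu$. Unless stated otherwise, $B$ is an open ball with center $x_0$ and radius $r$, and $\theta B\coloneqq B_{\theta r}(x_0)$. Suprema and infima of measurable functions are essential ones. \emph{Constants hidden in $\lesssim$ and $\eqsim$ never depend on $s$.}

We set
\[
 K(x,y)\coloneqq\frac{c_s}{|x-y|^{sp}\,w(2B_{x,y})},\qquad d\nu\coloneqq K(x,y)\,d\mu(x)\,d\mu(y).
\]
The kernel $K$ is symmetric, and it is positive and continuous off the diagonal. For $M\subset\Rn\times\Rn$ and $U\subset\Rn$ let
\[
 \J(v\,|\,M)\coloneqq\iint_M|v(x)-v(y)|^p\,d\nu,\qquad \J(v\,|\,U)\coloneqq\J(v\,|\,U\times U),
\]
and $\J(v)\coloneqq\J(v\,|\,\Rn)$. The space $W=W^{s,p}_w(\Rn)$ consists of the measurable $v$ with $\J(v)<\infty$. For bounded open $U$, let $W_0(U)$ be the subspace of functions vanishing outside $U$. Since $K$ is bounded below on bounded sets, $W\subset L^p_{\rm loc}(\mu)$, and $(W_0(U),\J^{1/p})$ is a reflexive Banach space that embeds into $L^p(\mu)$.

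The weight is \emph{doubling} if there are $c_w,N\ge1$ such that
\[
 w(\theta B)\le c_w\theta^Nw(B)\qquad\text{for all balls $B$ and all $\theta\ge1$}.
\]
It is \emph{$p$-admissible} if, in addition, there is $c_P$ such that
\begin{equation}\label{eq:PI}
 \int_B|\varphi-\langle\varphi\rangle_B|^p\,d\mu\le c_Pr^p\int_B|\nabla\varphi|^p\,d\mu
\end{equation}
for all balls $B$ and all $\varphi\in C^\infty_c(\Rn)$; see \cite[Chapter 20]{HKM06}. For doubling weights, the version of \eqref{eq:PI} with a fixed dilate $\sigma B$ on the right implies \eqref{eq:PI} with another constant \cite[Section 9]{HK00}.

\begin{remark}\label{rem:ball}
If $w$ is doubling, then $w(2B_{x,y})\eqsim w(B_{x,y})$. For other weights the normalization \eqref{eq:BDOR} can make the theory empty. Take $w=e^{|x|^2}$. On $B_{x,y}$ we have $|z|^2\le z\cdot(x+y)-x\cdot y\le|x|^2+|y|^2$. Slicing orthogonally to $x+y$ gives $w(B_{x,y})\lesssim w(x)w(y)/|y|$ for $|y|\ge2|x|$. If $p\le n+1$, then $|y|^{1-sp}$ is not integrable at infinity. So only constants have finite energy for the kernel \eqref{eq:BDOR}, and every regularity estimate holds trivially. The next lemma shows that this cannot happen for $K$.
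\end{remark}

\subsection{Kernel and tail estimates}

\begin{lemma}\label{lem:kernel}
For every weight, every ball $B_r(x)$ and $sp<\beta\le p$ we have
\begin{align}
 \int_{\Rn\setminus B_r(x)}K(x,y)\,d\mu(y)&\lesssim(1-s)r^{-sp},\label{eq:far}\\
 \int_{B_r(x)}|x-y|^\beta K(x,y)\,d\mu(y)&\lesssim\frac{c_s}{\beta-sp}\,r^{\beta-sp},\label{eq:near}
\end{align}
with constants depending only on $n$ and $p$. If $w$ is doubling, then \eqref{eq:far} can be reversed, with a constant depending also on $c_w$ and $N$.
\end{lemma}

\begin{proof}
Cover $A\coloneqq B_{2\rho}(x)\setminus B_\rho(x)$ by $c(n)$ balls $D$ of radius $\rho/4$. If $y\in A\cap D$, then $D\subset B_{|x-y|/2}(y)\subset2B_{x,y}$. Hence $\int_Aw(2B_{x,y})^{-1}d\mu(y)\le c(n)$. For doubling $w$ this integral is also bounded below, because $A$ contains a ball of radius $\rho/2$ and $2B_{x,y}\subset B_{3\rho}(x)$. Now sum over dyadic annuli and use $1-2^{-t}\eqsim t$ for $0<t\le p$.
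\end{proof}

Let $s_*\coloneqq\frac{p-1}{2p}$. If $0\le\phi\le1$ is $\frac1h$-Lipschitz, then Lemma~\ref{lem:kernel} yields
\begin{equation}\label{eq:cutoff}
 \int_\Rn|\phi(x)-\phi(y)|^\beta K(x,y)\,d\mu(y)\lesssim h^{-sp}
 \qquad\begin{cases}\text{for }\beta=p,\\ \text{for }\beta=p-1\text{ if }s\le s_*.\end{cases}
\end{equation}
In particular, $\J(\phi)\lesssim h^{-sp}w(\{\phi>0\})$, and $W$ is stable under multiplication by compactly supported Lipschitz functions. It is also stable under composition with Lipschitz functions, and its bounded elements form an algebra.

We define
\begin{align*}
 \Tail(f;B)^{p-1}&\coloneqq r^{sp}\int_{\Rn\setminus B}|f(y)|^{p-1}K(x_0,y)\,d\mu(y),\\
 T(f;B)^{p-1}&\coloneqq c_s\fint_B|f|^{p-1}d\mu+\Tail(f;B)^{p-1}=\int_\Rn|f|^{p-1}\omega_B\,d\mu,
\end{align*}
where $\omega_B\coloneqq c_s/w(B)$ on $B$ and $\omega_B\coloneqq r^{sp}K(x_0,\cdot)$ outside $B$. Our tail contains the factor $s(1-s)$, where that of \cite{BDOR24} contains $1-s$. By \eqref{eq:far}, $T(1;B)\lesssim1$.

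\begin{lemma}\label{lem:compare}
Let $w$ be doubling, $x\in B$ and $0<\rho\le r$. Then
\begin{alignat}{2}
 r^{sp}K(x,y)&\gtrsim\omega_B(y)&\qquad&\text{for all }y\ne x,\label{eq:Klow}\\
 \rho^{sp}K(x,y)&\lesssim(r/\rho)^N\omega_B(y)&&\text{if }|x-y|\ge\rho.\label{eq:Kup}
\end{alignat}
Consequently,
\begin{alignat}{2}
 \Tail(f;B_\rho(x))&\lesssim(r/\rho)^{\frac N{p-1}}\,T(f;B),\label{eq:tail1}\\
 \Tail(f;B_\rho(x))&\lesssim(\rho/r)^{\frac{sp}{p-1}}\Tail(f;B)&\qquad&\text{if $f=0$ in $B$ and $x\in\tfrac34B$}.\label{eq:tail2}
\end{alignat}
\end{lemma}

\begin{proof}
With $R\coloneqq\max\{r,|y-x_0|\}$ we have $\omega_B(y)\eqsim c_s(r/R)^{sp}/w(B_R(x_0))$. Since $|x-y|\le2R$ and $2B_{x,y}\subset B_{3R}(x_0)$, we get \eqref{eq:Klow}. If $|x-y|\ge\rho$, then $R\le\frac{2r}\rho|x-y|$ and $B_R(x_0)\subset\frac{4r}\rho(2B_{x,y})$. This gives \eqref{eq:Kup} and \eqref{eq:tail1}. For \eqref{eq:tail2}, use \eqref{eq:Kup} with $r/4$ in place of $\rho$.
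\end{proof}

By \eqref{eq:Klow}, $T(v;B)<\infty$ for all $v\in W$ if $w$ is doubling.

\subsection{Poincar\'e inequality}

We consider the inequality
\begin{equation}\label{eq:P}
 \int_B|v-\langle v\rangle_B|^p\,d\mu\le Pr^{sp}\J(v\,|\,2B)\qquad\text{for all balls $B$ and all $v\in W$}.
\end{equation}
Bounds for $P$ that survive the limit $s\nearrow1$ go back to Bourgain, Brezis and Mironescu \cite{BBM02}. For doubling spaces see \cite{KLLZ25,Yan26a}. We include a short proof by discrete convolution, which is the method of Yang \cite{Yan26a}.

\begin{proposition}\label{prop:P}
If $w$ is doubling, then \eqref{eq:P} holds with $P\lesssim1/c_s$. If $w$ is $p$-admissible, then it holds with $P\lesssim s^{-2}$.
\end{proposition}

\begin{proof}
The first claim follows from Jensen's inequality and \eqref{eq:Klow}. For the second, let $0<t\le r$. Cover $B$ by balls $B_i$ of radius $t/3$ centered in $B$, such that the balls $2B_i$ have bounded overlap. Choose $\psi_i\in C_c^\infty(2B_i)$ with $0\le\psi_i\le1$, $|\nabla\psi_i|\lesssim1/t$ and $\sum_i\psi_i=1$ on $B$. For $v_t\coloneqq\sum_i\langle v\rangle_{B_i}\psi_i$ and $x\in B$ we have
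\begin{align*}
 |v(x)-v_t(x)|^p+t^p|\nabla v_t(x)|^p&\lesssim\sum_{i:\,x\in2B_i}|v(x)-\langle v\rangle_{B_i}|^p\\
 &\lesssim\fint_{B_t(x)}|v(x)-v(y)|^p\,d\mu(y).
\end{align*}
Applying \eqref{eq:PI} to $v_t$, we obtain
\[
 \Big(\frac tr\Big)^p\int_B|v-\langle v\rangle_B|^p\,d\mu\lesssim\int_B\fint_{B_t(x)}|v(x)-v(y)|^p\,d\mu(y)\,d\mu(x).
\]
Integrate against $t^{-sp-1}dt$ over $(0,r)$. On the left this produces the factor $\frac{r^{-sp}}{p(1-s)}$. By Fubini's theorem the right-hand side becomes $\lesssim(sc_s)^{-1}\J(v\,|\,2B)$.
\end{proof}

\begin{lemma}\label{lem:FK}
Let $w$ be doubling and assume \eqref{eq:P}. If $v\in W_0(B)$ and $\sigma\coloneqq w(\{v\ne0\})/w(B)$, then
\[
 \int_B|v|^p\,d\mu\lesssim P\sigma^{sp/N}r^{sp}\J(v).
\]
\end{lemma}

\begin{proof}
If $v$ vanishes on a fixed fraction of a ball $D$ of radius $\rho$, then \eqref{eq:P} gives $\int_D|v|^pd\mu\lesssim P\rho^{sp}\J(v\,|\,2D)$. If $2c_w\sigma>1$, take $D=2B$. If $0<2c_w\sigma\le1$, let $\rho\coloneqq2r(2c_w\sigma)^{1/N}$. Doubling gives $w(B_\rho(x))\ge2\sigma w(B)$ for $x\in B$, so $v$ vanishes on half of each such ball. Now sum over a covering of $B$ by such balls whose doubles have bounded overlap.
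\end{proof}

\section{Regularity theory for the full range of orders}\label{sec:regularity}

In this section we state the main results and prove their sufficiency parts.

\subsection{Nonlocal problems and main results}

Fix $0<\lambda<\Lambda<\infty$. A \emph{coefficient} is a symmetric measurable function $a\colon\Rn\times\Rn\to[\lambda,\Lambda]$. With $\Phi(t)\coloneqq|t|^{p-2}t$ we set
\[
 \E_a(u,\eta)\coloneqq\iint\Phi(u(x)-u(y))\,(\eta(x)-\eta(y))\,a(x,y)\,d\nu .
\]

\begin{definition}
Let $\Omega$ be bounded and open. A function $u\in W$ is a \emph{subsolution} in $\Omega$ if $\E_a(u,\eta)\le0$ for all $0\le\eta\in W_0(\Omega)$. It is a \emph{supersolution} if $-u$ is a subsolution, and a \emph{solution} if it is both.
\end{definition}

For given $s$ and $a$, and constants $C_0\ge1$ and $\alpha>0$, we consider three statements. Each is required for all $\Omega$ and all balls.

\begin{itemize}
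\item[(B)] \emph{Local boundedness.} For every subsolution $u$ and $B\Subset\Omega$,
\[
 \sup_{\frac12B}u\le C_0\bigg\{\Big(\fint_Bu_+^p\,d\mu\Big)^{1/p}+\Tail(u_+;B)\bigg\}.
\]
\item[(C)] \emph{H\"older continuity.} For every solution $u$ and $B\Subset\Omega$,
\[
 r^\alpha[u]_{C^\alpha(\frac12B)}\le C_0\bigg\{\Big(\fint_B|u|^p\,d\mu\Big)^{1/p}+\Tail(u;B)\bigg\}.
\]
\item[(H)] \emph{Harnack's inequality.} For every solution $u$ with $u\ge0$ in $2B\Subset\Omega$,
\[
 \sup_Bu\le C_0\Big\{\inf_Bu+\Tail(u_-;B)\Big\}.
\]
\end{itemize}

\begin{theorem}[Uniform estimates]\label{thm:uniform}
For any weight $w$ the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ is $p$-admissible.
\item[(ii)] There are $C_0$ and $\alpha_0>0$ such that {\rm(B)}, {\rm(H)}, and {\rm(C)} with $\alpha=\alpha_0s$, hold for all $s\in(0,1)$ and all coefficients.
\item[(iii)] Along some sequence $s_j\nearrow1$, one of {\rm(H)} and {\rm(C)} holds for all coefficients, with constants independent of $j$ and of the coefficient.
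\item[(iv)] $w$ is doubling, and there are $s_j\nearrow1$ and coefficients $a_j$ such that {\rm(H)} holds for $(s_j,a_j)$ with a constant independent of $j$.
\end{enumerate}
The constants in {\rm(ii)} depend only on $n,p,\lambda,\Lambda,c_w,N$ and $c_P$.
\end{theorem}

\begin{theorem}[Fixed order]\label{thm:fixed}
For any weight $w$ the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ is doubling.
\item[(ii)] For every $s_1<1$ there are $C_0$ and $\alpha_0>0$ such that {\rm(B)}, {\rm(H)}, and {\rm(C)} with $\alpha=\alpha_0s$, hold for all $s\in(0,s_1]$ and all coefficients.
\item[(iii)] For some $s$, one of {\rm(H)} and {\rm(C)} holds for all coefficients, with constants independent of the coefficient.
\item[(iv)] {\rm(B)} holds for some $s$ and some coefficient.
\end{enumerate}
The constants in {\rm(ii)} depend only on $n,p,\lambda,\Lambda,c_w,N$ and $s_1$.
\end{theorem}

\begin{proposition}[Optimality]\label{prop:sharp}
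Let $w$ be doubling and $s\in(0,1)$. If {\rm(C)} holds with the same constants for all coefficients, then $\alpha\le\frac{sp}{p-1}$. If {\rm(H)} holds for all coefficients with $\theta\Tail(u_-;B)$ in place of $\Tail(u_-;B)$, then $\theta\ge c(n,p,\lambda,\Lambda,c_w,N,C_0)>0$.
\end{proposition}

\begin{example}
For $n\ge2$ the weight $|x|^\gamma$ is $p$-admissible for every $\gamma>-n$ \cite{HKM06}, whereas it lies in $A_p$ only for $\gamma<n(p-1)$. The weight $|x_1|^\gamma$ with $\gamma\ge p-1$ is doubling but not $p$-admissible. For this weight (H) holds for every $s$, but its constant tends to infinity as $s\nearrow1$, however the coefficients are chosen.
\end{example}

\begin{remark}
By the two conditions (iv), a weight is $p$-admissible if and only if (B) and (H) hold uniformly for a constant coefficient. For doubling $w$, Theorem~\ref{thm:uniform}(iv) also applies to the model kernel $w(x)w(y)/w(B_{x,y})$ of \cite{BDOR24}, since $s_j\eqsim1$ makes the two tails comparable. We do not decide whether (H) for one single coefficient, without (B), implies doubling.
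\end{remark}

For the rest of this section we assume that
\begin{equation}\label{eq:standing}
 \text{$w$ is doubling, and either $s\le s_*$, or $s>s_*$ and \eqref{eq:P} holds.}
\end{equation}
Constants may depend on $n,p,\lambda,\Lambda,c_w,N$, and in the second case on $P$. By Proposition~\ref{prop:P}, proving (B), (H) and (C) under \eqref{eq:standing} gives (i)$\Rightarrow$(ii) in both theorems.

\subsection{Local boundedness}

We recall two iteration facts, see \cite[Lemmas 6.1 and 7.1]{Giu03}.

\begin{lemma}\label{lem:iter}
Let $A,\beta>0$, $0\le\theta<1$ and $b>1$.
\begin{enumerate}
\item[(a)] If $M\ge0$ is bounded and $M(\sigma)\le\theta M(\sigma')+A(\sigma'-\sigma)^{-\beta}$ for all $\frac12\le\sigma<\sigma'\le\frac34$, then $M(\frac12)\le c(\theta,\beta)A$.
\item[(b)] If $Y_j\ge0$, $Y_{j+1}\le Ab^jY_j^{1+\beta}$ and $Y_0\le A^{-1/\beta}b^{-1/\beta^2}$, then $Y_j\to0$.
\end{enumerate}
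\end{lemma}

\begin{lemma}\label{lem:DG}
Let $w$ be doubling, let $s\ge s_0>0$, and assume \eqref{eq:P}. Then {\rm(B)} holds with a constant that depends also on $s_0$ and $P$.
\end{lemma}

\begin{proof}
Let $k>T(u_+;B)$, and put $k_j\coloneqq(1-2^{-j})k$, $B_j\coloneqq\frac12(1+2^{-j})B$ and
\[
 Y_j\coloneqq\frac1{k^pw(B)}\int_{B_j}(u-k_j)_+^p\,d\mu .
\]
Fix $j\ge0$, and let $h\coloneqq2^{-j-3}r$ and $v\coloneqq(u-k_{j+1})_+$. Choose a $\frac1h$-Lipschitz function $0\le\phi\le1$ that equals $1$ on $B_{j+1}$ and vanishes within distance $h$ of $\Rn\setminus B_j$. We test with $\eta=\phi^pv$.

Suppose that $u(x)\ge u(y)$. Write $d=v(x)-v(y)$, $m=\max\{\phi(x),\phi(y)\}$ and $e=|\phi(x)-\phi(y)|$. Then $\eta(x)-\eta(y)\ge m^pd-pm^{p-1}e\,v(x)$ and $|(\phi v)(x)-(\phi v)(y)|\le md+e\,v(x)$. By Young's inequality,
\begin{align*}
 \Phi(u(x)-u(y))(\eta(x)-\eta(y))&\ge d^{p-1}(\eta(x)-\eta(y))\\
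 &\ge c\,|(\phi v)(x)-(\phi v)(y)|^p-Ce^pv(x)^p .
\end{align*}
We use this on $B_j\times B_j$. For arbitrary $x\in B_j$ and $y\notin B_j$, the left-hand side is at least $-u_+(y)^{p-1}\eta(x)$. Together with \eqref{eq:cutoff} and \eqref{eq:Kup}, this gives the Caccioppoli estimate
\[
 \J(\phi v)\lesssim h^{-sp}\bigg(\int_{B_j}v^p\,d\mu+2^{jN}k^{p-1}\int_{B_j}v\,d\mu\bigg).
\]
On $\{v>0\}$ we have $u-k_j\ge2^{-j-1}k$. Hence
\[
 w(B_j\cap\{v>0\})+\frac1k\int_{B_j}v\,d\mu\lesssim2^{jp}Y_jw(B).
\]
Lemma~\ref{lem:FK}, applied to $\phi v$, now yields $Y_{j+1}\le Ab^jY_j^{1+s_0p/N}$, where $A$ and $b$ depend only on the data. By Lemma~\ref{lem:iter}(b), $u\le k$ in $\frac12B$ provided that also $k^p\ge C\fint_Bu_+^p\,d\mu$. Since $T(u_+;B)\lesssim(\fint_Bu_+^p\,d\mu)^{1/p}+\Tail(u_+;B)$, the claim follows.
\end{proof}

For small $s$ we replace this iteration by a comparison argument.

\begin{lemma}\label{lem:barrier}
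Let $s\le s_*$, and let $u$ be a supersolution with $u\ge0$ in $B\subset\Omega$. Then
\[
 T(u_+;B)\lesssim\inf_{\frac12B}u+\Tail(u_-;B).
\]
\end{lemma}

\begin{proof}
Let $t>\inf_{\frac12B}u$, and let $\one_{\frac12B}\le\phi\le\one_{\frac34B}$ be $\frac4r$-Lipschitz. The function $\eta\coloneqq(t\phi-u_+)_+\in W_0(B)$ does not vanish identically. Put $F\coloneqq\{\eta>0\}\subset\frac34B$, $f\coloneqq u-t\phi$ and $b\coloneqq t\phi(x)-t\phi(y)$. Then $f=-\eta$ on $F$, and $f_-=u_-$ outside $F$.

For $x,y\in F$, the monotonicity of $\Phi$ gives
\[
 \Phi(u(x)-u(y))(\eta(x)-\eta(y))\le\Phi(b)(\eta(x)-\eta(y))\le|b|^{p-1}(\eta(x)+\eta(y)).
\]
For $x\in F$ and $y\notin F$, distinguishing whether or not $f(y)\ge2|b|$, we find
\[
 \Phi(u(x)-u(y))\le\Phi(b-f(y))\le C|b|^{p-1}+Cu_-(y)^{p-1}-cf_+(y)^{p-1}.
\]
Now use \eqref{eq:cutoff} with $\beta=p-1$, \eqref{eq:Klow} and \eqref{eq:Kup}. Since $f_+=0$ on $F$, we obtain
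\[
 0\le\E_a(u,\eta)\le r^{-sp}\Big(Ct^{p-1}+C\Tail(u_-;B)^{p-1}-c\,T(f_+;B)^{p-1}\Big)\int\eta\,d\mu .
\]
So the bracket is nonnegative. As $u_+\le f_++t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of {\rm(B)} under \eqref{eq:standing}]
For $s>s_*$ this is Lemma~\ref{lem:DG}. Let $s\le s_*$ and $M(\sigma)\coloneqq\sup_{\sigma B}u_+$. This quantity is finite for $\sigma\le\frac34$, by Lemma~\ref{lem:DG} with $s_0=s$ and Proposition~\ref{prop:P}.

Let $\frac12\le\sigma<\sigma'\le\frac34$, $z\in\sigma B$, $D\coloneqq B_{(\sigma'-\sigma)r}(z)$ and $M\coloneqq M(\sigma')$. The supersolution $M-u$ is nonnegative in $D$. Moreover, $M\le(M-u)_++u_+$ and $(M-u)_-\le u_+$. By Lemma~\ref{lem:kernel}, $\Tail(1;D)\gtrsim1$. Hence Lemma~\ref{lem:barrier} gives
\[
 M\lesssim\Tail((M-u)_+;D)+\Tail(u_+;D)\lesssim\Big(M-\sup_{\frac12D}u\Big)+\Tail(u_+;D).
\]
By \eqref{eq:tail1}, it follows that $M(\sigma)\le\theta M(\sigma')+C(\sigma'-\sigma)^{-\frac N{p-1}}T(u_+;B)$, with $\theta<1$ depending only on the data. Lemma~\ref{lem:iter}(a) yields
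\begin{equation}\label{eq:smallsup}
 \sup_{\frac12B}u\lesssim T(u_+;B)\qquad\text{for }s\le s_*,
\end{equation}
which implies (B).
\end{proof}

The interpolated form of (B) follows. For $w\in A_p$ one can take $N=np$, and then it contains the local boundedness estimate of \cite{BDOR24} for $0<\delta\le1$.

\begin{corollary}\label{cor:delta}
For every subsolution $u$, $B\Subset\Omega$ and $0<\delta\le1$,
\[
 \sup_{\frac12B}u\lesssim\delta^{-\frac{(p-1)N}{sp^2}}\Big(\fint_Bu_+^p\,d\mu\Big)^{1/p}+\delta\Tail(u_+;B).
\]
\end{corollary}

\begin{proof}
Apply (B) on $D=B_{\ep r/2}(z)$, where $z\in\frac12B$ and $\ep\coloneqq\delta^{\frac{p-1}{sp}}$. By doubling, H\"older's inequality, \eqref{eq:far} and \eqref{eq:Kup}, both $(\fint_Du_+^p\,d\mu)^{1/p}$ and $\Tail(u_+\one_B;D)$ are $\lesssim\ep^{-N/p}(\fint_Bu_+^p\,d\mu)^{1/p}$. The remaining part of the tail is estimated by \eqref{eq:tail2}.
\end{proof}

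\subsection{Harnack's inequality}

We use a form of the discrete Picone inequality \cite{BF14} with a remainder. It plays the role of the logarithmic lemma of \cite{DKP16}. Let $\Gamma(t)\coloneqq(t-1)^{p-1}(1-t^{(1-p)/2})$ for $t>1$, and $\Gamma(t)\coloneqq0$ for $0<t\le1$. Then
\begin{equation}\label{eq:Gamma}
 \Gamma(t)\gtrsim(\log t)_+^p+(t-2)_+^{p-1}.
\end{equation}

\begin{lemma}\label{lem:picone}
Let $w$ be any weight. Let $\bar u\in W$ with $\inf_\Rn\bar u>0$, and let $0\le\phi\in W_0(U)$ be bounded. Then $\phi^p\bar u^{1-p}\in W_0(U)$ and
\[
 \E_a(\bar u,\phi^p\bar u^{1-p})+\lambda\iint\Gamma\Big(\frac{\bar u(y)}{\bar u(x)}\Big)\phi(x)^p\,d\nu\le2^{p-1}\Lambda\,\J(\phi).
\]
\end{lemma}

\begin{proof}
Both $\phi^p$ and $\bar u^{1-p}$ are bounded elements of $W$. By symmetry, it suffices to consider pairs with $t\coloneqq\bar u(y)/\bar u(x)>1$. There the integrand of $\E_a$, without the factor $a$, equals $(t-1)^{p-1}(t^{1-p}\phi(y)^p-\phi(x)^p)$. By convexity,
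\[
 \phi(y)^p\le\theta^{1-p}\phi(x)^p+(1-\theta)^{1-p}|\phi(x)-\phi(y)|^p\qquad\text{for }0<\theta<1.
\]
Take $\theta=t^{-1/2}$ and use $t-1\le2(t-\sqrt t)$. The integrand is then at most $2^{p-1}|\phi(x)-\phi(y)|^p-\Gamma(t)\phi(x)^p$.
\end{proof}

\begin{proposition}[Logarithmic estimate]\label{prop:log}
Let $u$ be a supersolution with $u\ge0$ in $B\subset\Omega$. For $d>0$ and $\bar u\coloneqq u_++d$ we have
\[
 \iint_{\frac12B\times\Rn}\Gamma\Big(\frac{\bar u(y)}{\bar u(x)}\Big)\,d\nu\lesssim r^{-sp}w(B)\Big(1+d^{1-p}\Tail(u_-;B)^{p-1}\Big).
\]
\end{proposition}

\begin{proof}
Let $\phi$ be as in the proof of Lemma~\ref{lem:barrier}, and $\eta\coloneqq\phi^p\bar u^{1-p}$. We have $\E_a(u,\eta)\ge0$, and $u=u_+$ in $B$. Hence
\[
 -\E_a(\bar u,\eta)\lesssim\int_{\frac34B}\eta(x)\int_{\Rn\setminus B}\big(u(x)^{p-1}+u_-(y)^{p-1}\big)K(x,y)\,d\mu(y)\,d\mu(x).
\]
Here $\eta u^{p-1}\le1$ and $\eta\le d^{1-p}$. The claim follows from \eqref{eq:far}, \eqref{eq:Kup}, \eqref{eq:cutoff} and Lemma~\ref{lem:picone}.
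\end{proof}

We also need the John--Nirenberg lemma for doubling measures \cite[Theorem 3.20]{BB11}. If $\fint_D|f-\langle f\rangle_D|\,d\mu\le A$ for all balls $D\subset5B$, then $\fint_B\exp(|f-\langle f\rangle_B|/(CA))\,d\mu\le C$, where $C$ depends only on the doubling constant.

\begin{proof}[Proof of {\rm(H)} under \eqref{eq:standing}]
For $s\le s_*$, apply \eqref{eq:smallsup} and Lemma~\ref{lem:barrier} on $2B$, and note that $\Tail(u_-;2B)\eqsim\Tail(u_-;B)$. Let $s>s_*$. It suffices to prove that
\begin{equation}\label{eq:H20}
 \sup_{\frac12B}u\lesssim\inf_{\frac12B}u+d\qquad\text{if $u\ge0$ in $20B\Subset\Omega$ and $d>\Tail(u_-;20B)$}.
\end{equation}
Indeed, (H) follows by applying \eqref{eq:H20} along chains of boundedly many balls of radius $r/20$ centered in $B$, and using \eqref{eq:tail2}.

\emph{Step 1.} Let $\bar u\coloneqq u_++d$ and $m\coloneqq\exp\langle\log\bar u\rangle_B$. For a ball $D\subset5B$ we have $4D\subset20B$, and $\Tail(u_-;4D)\lesssim d$ by \eqref{eq:tail2}. Proposition~\ref{prop:log} on $4D$, together with \eqref{eq:Gamma} and \eqref{eq:P}, gives $\fint_D|\log\bar u-\langle\log\bar u\rangle_D|^p\,d\mu\lesssim1$. So there is $q\in(0,1)$, depending only on the data, such that
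\begin{equation}\label{eq:JN}
 \fint_B(\bar u/m)^q+(m/\bar u)^q\,d\mu\lesssim1 .
\end{equation}
In particular, $\bar u\le Cm$ on a subset of $\frac12B$ of measure at least $\frac12w(\frac12B)$. Apply Proposition~\ref{prop:log} on $B$ and restrict $x$ to this subset. By \eqref{eq:Gamma} and \eqref{eq:Klow} we get $T((\bar u-2Cm)_+;B)\lesssim m$. Hence $T(u_+;B)\lesssim m$.

\emph{Step 2.} Let $M(\sigma)\coloneqq\sup_{\sigma B}u$ and $\frac12\le\sigma<\sigma'\le\frac34$. Apply (B) on the balls $B_{(\sigma'-\sigma)r}(z)$ with $z\in\sigma B$. By \eqref{eq:JN} and \eqref{eq:tail1},
\[
 M(\sigma)\lesssim(\sigma'-\sigma)^{-\frac Np}M(\sigma')^{1-\frac qp}m^{\frac qp}+(\sigma'-\sigma)^{-\frac N{p-1}}m .
\]
Young's inequality and Lemma~\ref{lem:iter}(a) yield $\sup_{\frac12B}u\lesssim m$.

\emph{Step 3.} Let $t\coloneqq\ep m$, and suppose that $t>d$. Then $\Tail((t-u)_+;B)\lesssim t$, and $w(B\cap\{u<t\})\lesssim\ep^qw(B)$ by \eqref{eq:JN}. Corollary~\ref{cor:delta} gives
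\[
 \sup_{\frac12B}(t-u)\le C\Big(\delta^{-\frac{(p-1)N}{s_*p^2}}\ep^{\frac qp}+\delta\Big)t\le\frac t2,
\]
if we fix first $\delta$ and then $\ep$ small enough. Thus $\ep m\le2\inf_{\frac12B}u+d$, whether or not $t>d$. With Step~2 this proves \eqref{eq:H20}.
\end{proof}

\subsection{H\"older continuity}

We iterate (H) along radii whose ratio depends on $s$.

\begin{proof}[Proof of {\rm(C)} under \eqref{eq:standing}]
Let $z\in\frac12B$, $r_j\coloneqq\tau^{j/s}r/4$ and $B_j\coloneqq B_{r_j}(z)$, where $\tau\in(0,\frac14]$ is fixed below. By (B) and \eqref{eq:tail1},
\[
 2\sup_{B_0}|u|+\Tail(u;B_0)\le A\coloneqq C\bigg\{\Big(\fint_B|u|^p\,d\mu\Big)^{1/p}+\Tail(u;B)\bigg\}.
\]
Let $C_0$ be the constant in (H) and $\theta\coloneqq C_0/(C_0+1)\ge\frac12$. We show by induction that $\osc_{B_j}u\le\theta^jA$. The case $j=0$ is clear.

Assume the claim up to $j$, and let $v$ be $u-\inf_{B_j}u$ or $\sup_{B_j}u-u$. Then $v_-=0$ in $B_j\supset2B_{j+1}$, $v_-\le\theta^iA$ in $B_i$ for $i<j$, and $v_-\le|u|+A$ everywhere. By \eqref{eq:far},
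\[
 \Tail(v_-;B_{j+1})^{p-1}\lesssim\sum_{i=0}^{j-1}\tau^{(j-i)p}(\theta^iA)^{p-1}+\tau^{(j+1)p}A^{p-1}\lesssim\tau^p(\theta^jA)^{p-1}.
\]
Adding the inequalities (H) on $B_{j+1}$ for the two choices of $v$, we obtain
\[
 \osc_{B_{j+1}}u\le\Big(\frac{C_0-1}{C_0+1}+C\tau^{\frac p{p-1}}\Big)\theta^jA\le\theta^{j+1}A,
\]
if $\tau$ is small, depending only on the data. Hence $\osc_{B_\rho(z)}u\lesssim(\rho/r)^{\alpha_0s}A$ for $\rho\le r/4$, where $\alpha_0\coloneqq\log\theta/\log\tau$. Together with the bound on $|u|$, this proves (C).
\end{proof}

\section{Necessity of the conditions on the weight}\label{sec:necessity}

In this section $w$ is an arbitrary weight unless stated otherwise. Constants may depend on $n,p,\lambda,\Lambda$, on the constants $C_0,\alpha$ of the assumed estimate, and on $c_w,N$ when doubling is assumed.

\subsection{Exterior data as right-hand sides}

Given a ball $B$ and a point $y_0$ with $|y_0-x_0|>3r$, set
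\[
 g_0(x)\coloneqq r^{-sp}\,\frac{K(x,y_0)}{K(x_0,y_0)} .
\]
This function is positive and continuous on $\overline{3B}$. If $w$ is doubling and $|y_0-x_0|=4r$, then $g_0\eqsim r^{-sp}$ there.

Fix $\kappa,L>0$. Let $S\subset B_\ep(y_0)$ be a ball, and let $\psi\ge0$ be a Lipschitz function supported in $S$ with
\begin{equation}\label{eq:mass}
 r^{sp}K(x_0,y_0)\int\psi^{p-1}d\mu=\kappa .
\end{equation}
As $\ep\to0$ we have $\Tail(\psi;B)^{p-1}\to\kappa$ and, uniformly in $x\in3B$,
\begin{equation}\label{eq:conc}
 \int_S\psi^{p-1}K(x,\cdot)\,d\mu\to\kappa g_0(x),\qquad
 \int_S\sup_{|b|\le L}\big|\Phi(\psi+b)-\psi^{p-1}\big|K(x,\cdot)\,d\mu\to0 .
\end{equation}
The first limit follows from the continuity of $K$. For the second, the supremum is at most $\delta\psi^{p-1}+C(\delta,L)$ for every $\delta>0$, and $w(S)\to0$.

The next lemma approximates an arbitrary function by solutions.

\begin{lemma}\label{lem:approx}
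Let $f\in W$ with $0\le f\le1$, and let $t>0$. There are a coefficient $a$ and a solution $u$ in $3B$ such that $0\le u\le1$ in $3B$,
\[
 \Tail\big(\dist(u,[0,1]);B\big)\le t\qquad\text{and}\qquad\int_{3B}|u-f|\,g_0\,d\mu\lesssim t^{1-p}\J(f\,|\,3B\times\Rn).
\]
\end{lemma}

\begin{proof}
Let $a_0\coloneqq\frac12(\Lambda+\lambda)$, $b_0\coloneqq\frac12(\Lambda-\lambda)>0$ and $\kappa\coloneqq t^{p-1}/3$. The functional
\[
 v\mapsto\frac{a_0}p\J(v)+2b_0\kappa\int_{3B}|v-f|\,g_0\,d\mu
\]
is convex, continuous and coercive on $f+W_0(3B)$. So it has a minimizer $v$, and by truncation we may assume $0\le v\le1$. Comparison with $f$ gives
\[
 2b_0\kappa\int_{3B}|v-f|\,g_0\,d\mu\le\frac{a_0}p\big(\J(f)-\J(v)\big)\le\frac{2a_0}p\J(f\,|\,3B\times\Rn).
\]
The first variation gives $|\E_{a_0}(v,\eta)|\le2b_0\kappa\int|\eta|g_0\,d\mu$ for $\eta\in W_0(3B)$. By the Hahn--Banach theorem, $\E_{a_0}(v,\eta)=\int g\eta\,d\mu$ for some $g$ with $|g|\le2b_0\kappa g_0$.

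Choose disjoint balls $S^\pm\subset B_\ep(y_0)$ and functions $\psi^\pm$ as in \eqref{eq:mass}, and put $u\coloneqq v+\psi^+-\psi^-\in W$. Define $a(x,y)=a(y,x)\coloneqq a_0\pm\vartheta(x)$ for $x\in3B$ and $y\in S^\pm$, and $a\coloneqq a_0$ otherwise. For $\eta\in W_0(3B)$ we then have
\[
 \E_a(u,\eta)=\int\Big(g+2a_0(I^++I^--I^0)+2\vartheta\,(I^+-I^-)\Big)\eta\,d\mu,
\]
where
\begin{align*}
 I^\pm(x)&\coloneqq\int_{S^\pm}\Phi(u(x)-u(y))K(x,y)\,d\mu(y),\\
 I^0(x)&\coloneqq\int_{S^+\cup S^-}\Phi(v(x)-v(y))K(x,y)\,d\mu(y).
\end{align*}
By \eqref{eq:conc}, $I^\pm\to\mp\kappa g_0$ and $I^0\to0$ uniformly on $3B$. So for small $\ep$ we can define $\vartheta$ by requiring the bracket to vanish, and then $|\vartheta|\le b_0/2+o(1)\le b_0$. Thus $a$ is a coefficient and $u$ is a solution. Finally, $u=v$ in $3B$, $\dist(u,[0,1])\le\psi^++\psi^-$, and $\Tail(\psi^++\psi^-;B)^{p-1}\to2\kappa<t^{p-1}$.
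\end{proof}

For a ball $D$ we write
\[
 \Theta(f;D)\coloneqq\min\big\{w(D\cap\{f=0\}),\,w(D\cap\{f=1\})\big\}.
\]

\begin{corollary}\label{cor:key}
Suppose that, for some $s$, one of {\rm(H)} and {\rm(C)} holds for all coefficients with the same constants. Then there is $\delta\in(0,\frac1{30}]$, depending only on $n,p,C_0,\alpha$, such that
\[
 \Theta(f;D)\,\inf_Dg_0\lesssim\J(f\,|\,3B\times\Rn)
\]
for all $B$ and $y_0$ as above, all balls $D\subset\frac12B$ of radius $\delta r$, and all $f\in W$ with $0\le f\le1$.
\end{corollary}

\begin{proof}
Take $u$ from Lemma~\ref{lem:approx} with $t=1/(4C_0)$. Under (H), $\inf_Du\le t$ implies $\sup_Du\le\frac12$. Under (C), we have $\Tail(u;B)\lesssim1$ by \eqref{eq:far}, so $\osc_Du\le C\delta^\alpha\le\frac14$ for small $\delta$, and the same implication holds. Hence $u\ge t$ on $D$, or $u\le\frac12$ on $D$. In both cases $\int_D|u-f|\,d\mu\ge t\,\Theta(f;D)$.
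\end{proof}

If the coefficient is fixed, we can still produce one particular right-hand side.

\begin{lemma}\label{lem:torsion}
Let $a$ be a coefficient and let $U\subset3B$ be open. There are a bounded $0\le v\in W_0(U)$, a Lipschitz function $\psi\ge0$ supported as close to $y_0$ as we like, and a function $g$ with $\lambda g_0\le g\le3\Lambda g_0$, such that the following hold.
\begin{enumerate}
\item[(a)] $v+\psi$ is a solution in $U$ and a subsolution in $3B$, and $\Tail(\psi;B)\le2$.
\item[(b)] $\E_a(v,\eta)\le\int_Ug\eta\,d\mu$ for all $0\le\eta\in W$, with equality if $\eta\in W_0(U)$.
\item[(c)] $\int_Ug_0|\phi|^p(v+d)^{1-p}d\mu\lesssim\J(\phi)$ for all bounded $\phi\in W_0(U)$ and all $d>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi$ as in \eqref{eq:mass} with $\kappa=1$. Let $u=v+\psi$ minimize $\E_a(u,u)$ over $\psi+W_0(U)$. Then $u$ is a solution in $U$, and $v\ge0$ by truncation. Testing with $\eta=(v-L)_+$ and dropping the nonnegative contribution of $U\times U$, we get
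\[
 0\ge\int_U\eta(x)\bigg(\lambda L^{p-1}\int_{\Rn\setminus(U\cup S)}K(x,\cdot)\,d\mu-\Lambda\int_S\psi^{p-1}K(x,\cdot)\,d\mu\bigg)d\mu(x).
\]
The bracket is positive for some $L$ that works for all small $\ep$. Hence $v\le L$. For $\eta\in W_0(U)$, the equation for $u$ reads $\E_a(v,\eta)=\int g\eta\,d\mu$ with
\[
 g(x)\coloneqq2\int_S\Big(\Phi(\psi(y)-v(x))+\Phi(v(x))\Big)a(x,y)K(x,y)\,d\mu(y).
\]
For small $\ep$ we have $\Tail(\psi;B)\le2$, and \eqref{eq:conc} gives the bounds on $g$.

By convexity, $v$ minimizes $F(\zeta)\coloneqq\frac1p\E_a(\zeta,\zeta)-\int_Ug\zeta\,d\mu$ over $W_0(U)$. For $0\le\eta\in W$ and $t>0$ we have $(v-t\eta)_+\in W_0(U)$, and so $F(v-t\eta)\ge F((v-t\eta)_+)\ge F(v)$. Differentiation at $t=0$ gives (b). Similarly, $(u-t\eta)_+\in\psi+W_0(U)$ for $0\le\eta\in W_0(3B)$, which shows that $u$ is a subsolution in $3B$. Finally, (c) follows from (b) and Lemma~\ref{lem:picone}, applied to $v+d$ and $|\phi|$.
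\end{proof}

\subsection{The doubling property}

The function $g_0$ contains the ratio of the measures of two different balls. An upper bound for it therefore restricts the growth of the weight.

\begin{proposition}\label{prop:doubling}
Each of the conditions {\rm(iii)} and {\rm(iv)} of Theorem~\ref{thm:fixed} implies that $w$ is doubling.
\end{proposition}

\begin{proof}
For $z\in\Rn$ write $V(t)\coloneqq w(B_t(z))$. This function is continuous and strictly increasing.

\emph{Step 1.} There are $\delta\in(0,\frac1{30}]$ and $\ell\in\mathbb N$ with the following property. If $D\coloneqq B_{\delta r}(z)\subset\frac12B$, $0<t<t'$ and $2^\ell V(t')\le V(\delta r)$, then
\begin{equation}\label{eq:D}
 V(t)\,\inf_Dg_0\lesssim(t'-t)^{-sp}\,V(t').
\end{equation}
To see this, take $\one_{B_t(z)}\le f\le\one_{B_{t'}(z)}$ with $\J(f)\lesssim(t'-t)^{-sp}V(t')$, using \eqref{eq:cutoff}. Under (iii), let $\ell=1$. Then $\Theta(f;D)\ge V(t)$, and Corollary~\ref{cor:key} applies. Under (iv), let $\delta=\frac1{30}$ and $2^\ell\ge(2C_0)^p$, and use Lemma~\ref{lem:torsion} with $U=B_{t'}(z)$. Then (B) for $v+\psi$ gives $\sup v\le\frac12\sup v+2C_0$. Now \eqref{eq:D} follows from Lemma~\ref{lem:torsion}(c) with $\phi=f$ and $d=1$.

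\emph{Step 2.} For integers $k$ with $2^k<w(\Rn)$, define $t_k$ by $V(t_k)=2^k$, and let $h_k\coloneqq\max_{j\le k}(t_j-t_{j-1})$. Put $\gamma\coloneqq6.1/6.05$ and $\delta'\coloneqq\delta/6.05$. We claim that
\begin{equation}\label{eq:growth}
 V(\gamma R)\le C_1(R/h_k)^p\,V(R)\qquad\text{whenever }V(\delta'R)\ge2^{k+\ell}.
\end{equation}
Let $r\coloneqq R/6.05$. For a unit vector $e$ take $x_0\coloneqq z-\frac r4e$ and $y_0\coloneqq z+4re$. For $x\in D$ we have $|x-y_0|\le|x_0-y_0|$ and $2B_{x,y_0}\subset B_{(6+3\delta/2)r}(z)\subset B_R(z)$. Hence
\[
 \inf_Dg_0\ge r^{-sp}\,w(2B_{x_0,y_0})/V(R).
\]
Use \eqref{eq:D} with $(t,t')=(t_{j-1},t_j)$, where $j$ realizes $h_k$. Since $h_k\le r$, we get $w(2B_{x_0,y_0})\lesssim(R/h_k)^pV(R)$. The ball $2B_{x_0,y_0}=B_{17r/4}(z+\frac{15}8re)$ contains $z+te$ for $0\le t<6.125r$. By compactness and scaling, $c(n)$ of these balls cover $B_{6.1r}(z)$. This proves \eqref{eq:growth}.

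\emph{Step 3.} Let $z$ be a Lebesgue point of $w$ with $0<w(z)<\infty$. We claim that $h_k\ge\sigma t_k$ for all $k$, where $\sigma>0$ depends only on $n,\delta,\ell,C_1$.

As $k\to-\infty$ we have $t_{k-1}/t_k\to2^{-1/n}$. So for $\sigma<1-2^{-1/n}$ the claim holds for all sufficiently negative $k$. Suppose that $k$ is the first index for which it fails, and let $R\coloneqq t_k/\gamma$. All gaps $t_j-t_{j-1}$ with $j\le k$ are then shorter than $\sigma t_k$. If $(\ell+1)\sigma\gamma\le\delta'/2$, there is therefore $j<k$ with $\delta'R/2\le t_j<t_{j+\ell}\le\delta'R$. By the minimality of $k$ we have $h_j\ge\sigma\delta'R/2$, and \eqref{eq:growth} gives
\[
 V(t_k)\le C_1\Big(\frac2{\sigma\delta'}\Big)^pV(R).
\]
On the other hand, $t_{k-i}\ge R$ for $i\coloneqq\lfloor(1-\gamma^{-1})/\sigma\rfloor$, so $V(t_k)\ge2^iV(R)$. For small $\sigma$ these two bounds contradict each other.

\emph{Step 4.} Let $x\in\Rn$, $R>0$, $\rho\coloneqq\delta'R/2$ and $L\coloneqq2^{\ell+1}$. The ball $B_\rho(x)$ contains $L$ disjoint balls of radius $\rho/L$. Let $D'$ be one of least measure, and choose $z\in\frac12D'$ as in Step~3. Then
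\[
 L\,V\big(\tfrac\rho{2L}\big)\le L\,w(D')\le w(B_\rho(x))\le V(\delta'R).
\]
Let $k$ be minimal with $2^k\ge V(\frac\rho{2L})$. Then $2^{k+\ell}\le V(\delta'R)$, and $h_k\ge\sigma t_k\ge\frac{\sigma\rho}{2L}\gtrsim R$. Boundedly many applications of \eqref{eq:growth} give $V(5R)\lesssim V(R)$. Hence
\[
 w(B_{4R}(x))\le V(5R)\lesssim V(R)\le w(B_{2R}(x)).\qedhere
\]
\end{proof}

\subsection{The Poincar\'e inequality}

We derive \eqref{eq:PI} from the following inequality, in which $\sigma\ge1$ is fixed:
\begin{equation}\label{eq:I}
 \Theta(f;B)\le C_2r^{sp}\J(f\,|\,\sigma B\times\Rn)\qquad\text{for all $B$ and all $f\in W$, $0\le f\le1$}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $w$ be doubling. If \eqref{eq:I} holds along a sequence $s_j\nearrow1$ with fixed $C_2$ and $\sigma$, then $w$ is $p$-admissible.
\end{lemma}

\begin{proof}
Let $0\le f\le1$ be Lipschitz and constant outside a compact set. Put $L_\ep(x)\coloneqq\sup_{0<|y-x|<\ep}|f(x)-f(y)|/|x-y|$. By Lemma~\ref{lem:kernel},
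\[
 \int|f(x)-f(y)|^pK(x,y)\,d\mu(y)\lesssim L_\ep(x)^p\ep^{p-sp}+(1-s)\ep^{-sp}.
\]
Insert this into \eqref{eq:I}, and let first $j\to\infty$ and then $\ep\to0$. Since $L_\ep\to|\nabla f|$ boundedly and almost everywhere, we get $\Theta(f;B)\lesssim r^p\int_{\sigma B}|\nabla f|^pd\mu$.

We conclude with Maz'ya's truncation argument. Let $\varphi\in C_c^\infty(\Rn)$, and let $m$ be a $\mu$-median of $\varphi$ on $B$. For $k\in\mathbb Z$, the choice $f=\min\{1,(2^{-k}(\varphi-m)-1)_+\}$ yields
\[
 2^{kp}\,w\big(B\cap\{\varphi-m\ge2^{k+1}\}\big)\lesssim r^p\int_{\sigma B\cap\{2^k<\varphi-m<2^{k+1}\}}|\nabla\varphi|^p\,d\mu .
\]
Sum over $k$ and repeat the argument for $-\varphi$. This gives $\int_B|\varphi-m|^pd\mu\lesssim r^p\int_{\sigma B}|\nabla\varphi|^pd\mu$, which implies \eqref{eq:PI}.
\end{proof}

If (H) or (C) holds for all coefficients, \eqref{eq:I} will follow from Corollary~\ref{cor:key}. For a single coefficient we need a lower bound for capacities. Step~2 below uses Harnack's inequality to upgrade an inequality for functions with zero boundary values; compare \cite{EK26} in the local case.

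\begin{proposition}\label{prop:single}
Let $w$ be doubling and $s\ge\frac12$, and suppose that {\rm(H)} holds for one coefficient $a$. Then \eqref{eq:I} holds with $\sigma=3$ and $C_2\lesssim1$.
\end{proposition}

\begin{proof}
Define
\[
 \capa(B)\coloneqq\inf\{\J(\phi):\phi\in W_0(3B),\ \one_B\le\phi\le1\},\qquad Q\coloneqq\sup_B\frac{r^{-sp}w(B)}{\capa(B)} .
\]
By Lemma~\ref{lem:kernel} we have $(1-s)r^{-sp}w(B)\lesssim\capa(B)<\infty$, so $Q<\infty$. For each ball $B$, let $v_B$ and $\psi_B$ be given by Lemma~\ref{lem:torsion} with $U=3B$ and $|y_0-x_0|=4r$, with $\psi_B$ supported in $B_{r/2}(y_0)$. The corresponding right-hand side satisfies $g\eqsim r^{-sp}$.

\emph{Step 1.} Let $m\coloneqq\sup_Bv_B$. Letting $d\to0$ in Lemma~\ref{lem:torsion}(c), we see that $m>0$ and
\[
 r^{-sp}m^{1-p}\int_B|\phi|^p\,d\mu\lesssim\J(\phi)\qquad\text{for all bounded }\phi\in W_0(3B).
\]
Since $v_B+\psi_B\ge0$ in $\Rn$, (H) gives $v_B\ge m/C_0$ in $B$. Testing the equation in Lemma~\ref{lem:torsion}(b) with $\eta\coloneqq\min\{v_B,m/C_0\}$, we get $\lambda\J(\eta)\le\E_a(v_B,\eta)\lesssim r^{-sp}m\,w(B)$. The function $C_0\eta/m$ is admissible for $\capa(B)$. Therefore
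\begin{equation}\label{eq:cap}
 \capa(B)\eqsim r^{-sp}m^{1-p}w(B)\qquad\text{and}\qquad\capa(B)\fint_B|\phi|^p\,d\mu\lesssim\J(\phi)
\end{equation}
for all bounded $\phi\in W_0(3B)$. Applying the second estimate on $4B$ to functions admissible for $\capa(B)$, we find $\capa(4B)\lesssim\capa(B)$.

\emph{Step 2.} Let $f\in W$ with $0\le f\le1$, and let $h$ minimize $\E_a(h,h)$ over $f+W_0(3B)$. Then $0\le h\le1$, and $\J(f-h)\lesssim\J(f\,|\,3B\times\Rn)$ by minimality. By (H), $h\ge1/(2C_0)$ on $B$, or $h\le\frac12$ on $B$. Thus $\int_B|f-h|^pd\mu\gtrsim\Theta(f;B)$, and \eqref{eq:cap} gives
\begin{equation}\label{eq:capP}
 \capa(B)\,\Theta(f;B)\lesssim w(B)\,\J(f\,|\,3B\times\Rn).
\end{equation}
It remains to prove that $Q\lesssim1$.

\emph{Step 3.} Choose a ball $B_0$, of radius $r_0$, for which the quotient defining $Q$ is at least $Q/2$. Let $M\coloneqq\sup_{3B_0}v_{B_0}$. By \eqref{eq:cap} we have $M^{p-1}\gtrsim Q$, so it suffices to bound $M$.

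The function $u\coloneqq1-v_{B_0}/M$ takes values in $[0,1]$, has infimum $0$, and equals $1$ outside $3B_0$. Moreover, $u-\psi_{B_0}/M$ is a solution in $3B_0$, and its negative part is at most $\psi_{B_0}/M$. For $z\in3B_0$ let $d(z)\coloneqq\dist(z,\partial(3B_0))$ and $D_z\coloneqq B_{d(z)/3}(z)$. By doubling, $\Tail(\psi_{B_0};D_z)\lesssim\Tail(\psi_{B_0};B_0)\le2$. Hence (H) gives
\[
 \sup_{D_z}u\lesssim\inf_{D_z}u+\frac1M .
\]
Let $\ep\in(0,\frac14)$, and pick $z$ with $\inf_{D_z}u\le1/M$. If $d(z)>\ep^2r_0$, we move $z$ radially outwards until $d(z)=\ep^2r_0$, applying the last estimate along a chain whose length is bounded in terms of $\ep$. In either case we obtain a point $z$ with
\[
 d(z)\le\ep^2r_0\qquad\text{and}\qquad\sup_{D_z}u\le C(\ep)/M .
\]

\emph{Step 4.} Suppose that $M\ge C(\ep)/\ep$, so that $u\le\ep$ on $D_z$. In this step the implicit constants do not depend on $\ep$. Let $B\coloneqq6D_z$, which has radius $r=2d(z)$, and let $\bar u\coloneqq u+\ep$. By Lemma~\ref{lem:torsion}(b), $-\E_a(\bar u,\eta)\lesssim M^{1-p}r_0^{-sp}\int\eta\,d\mu$ for all $0\le\eta\in W$. We apply Lemma~\ref{lem:picone} with $\phi$ almost optimal for $\capa(4B)$. With \eqref{eq:Gamma} and the definition of $Q$ this yields
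\begin{align*}
 \J(\log\bar u\,|\,4B)&\lesssim\capa(4B)+\ep^{1-p}Q^{-1}r_0^{-sp}w(B)\\
 &\lesssim\Big(1+\ep^{1-p}(r/r_0)^{sp}\Big)\capa(B)\lesssim\capa(B),
\end{align*}
because $r\le2\ep^2r_0$ and $s\ge\frac12$. The function
\[
 f\coloneqq\min\bigg\{1,\frac{\big(\log\frac{\bar u}{2\ep}\big)_+}{\log\frac1{2\ep}}\bigg\}
\]
vanishes on $D_z$ and equals $1$ outside $3B_0$. Since $B\setminus3B_0$ contains a ball of radius $r/4$, we have $\Theta(f;B)\gtrsim w(B)$. By \eqref{eq:far} and \eqref{eq:Klow},
\[
 \J\big(f\,|\,3B\times(\Rn\setminus4B)\big)\lesssim(1-s)r^{-sp}w(B)\lesssim\J(f\,|\,B).
\]
Hence \eqref{eq:capP} gives
\[
 \capa(B)\lesssim\J(f\,|\,4B)\lesssim\Big(\log\frac1{2\ep}\Big)^{-p}\capa(B).
\]
This is impossible for a small $\ep$ depending only on the data. For that $\ep$ we conclude that $M\le C(\ep)/\ep$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
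Section~\ref{sec:regularity} shows that (i) implies (ii). Clearly (ii) implies (iii) and (iv). Each of these implies (i) by Proposition~\ref{prop:doubling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Section~\ref{sec:regularity}, (i) implies (ii), and hence also (iv). Clearly (ii) implies (iii). Assume (iii). Then $w$ is doubling by Theorem~\ref{thm:fixed}. Corollary~\ref{cor:key}, with $D=\delta B$ and $|y_0-x_0|=4r$, gives \eqref{eq:I} with $\sigma=3/\delta$ and a constant independent of $j$. So (i) follows from Lemma~\ref{lem:limit}. Finally, (iv) implies (i) by Proposition~\ref{prop:single} and Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $B=B_1(0)$, $|y_0|=4$ and $D=B_\rho(0)$ with $\rho\le\frac12$. Choose $\one_{\frac14D}\le f\le\one_{\frac12D}$ with $\J(f)\lesssim\rho^{-sp}w(D)$. The solution from Lemma~\ref{lem:approx} satisfies $\fint_D|u-f|\,d\mu\lesssim t^{1-p}\rho^{-sp}$. Take $t\coloneqq C\rho^{-sp/(p-1)}$, with $C$ large depending on the data and $C_0$. Then $\sup_Du\ge\frac34$ and $\inf_Du\le1/(4C_0)$.

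Under (C) this gives $1\lesssim\rho^\alpha(1+t)$, and letting $\rho\to0$ shows that $\alpha\le\frac{sp}{p-1}$. Under the modified form of (H), the choice $\rho=\frac12$ gives $\frac34\le\frac14+C_0\theta t$ with $t\lesssim1$. Hence $\theta\gtrsim1$.
\end{proof}

\end{document}
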